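# Safety restricts word languages from order three on

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit word language that is generated by an order-3 grammar but by no safe grammar of any order. Order 3 is optimal, so safe and unrestricted grammars of order n generate the same word languages exactly when n ≤ 2. We also show that the IO hierarchy is not contained in the OI hierarchy, and that no level of the OI hierarchy contains all multiple context-free languages. The main tool is a Tait–Girard computability argument. A short independent section refutes the higher-order Kruskal conjecture of Asada and Kobayashi.

## 1. Introduction

A *higher-order word grammar* has simply typed nonterminals, letters of type o→o, and an end marker e : o. Its rules F x₁…x_k → t, with t an applicative term of type o, are applied outermost first. Put ord(o) = 0 and ord(σ→τ) = max(ord(σ)+1, ord(τ)). The order of a grammar is the largest order of a nonterminal. The grammar is *safe* if no argument subterm of a right-hand side contains a parameter of lower order than its own, with the usual convention that parameters are listed in non-increasing order.

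Let 𝒰_n be the class of languages of order-n grammars, and 𝒮_n the class for safe ones. The classes 𝒮_n form the *OI hierarchy* [Dam82]. They are the languages of nondeterministic order-n pushdown automata [DG86]. The classes 𝒰_n correspond to collapsible pushdown automata [HMOS08].

### Previous results

- Aehlig, de Miranda and Ong [AMO05] proved 𝒮₂ = 𝒰₂. Equality at orders 0 and 1 is immediate.
- Parys [Par20] separated the *deterministic* automata. He records the nondeterministic question as an independent problem, settled only at order 2.
- A December 2026 preprint [X26] announces that unsafe schemes can generate non-context-sensitive word languages. Safe languages are context-sensitive [IM08], so that result separates the two hierarchies as a whole. We know only its title and part of its bibliography, and use nothing from it.

All languages in 𝒰₃ are context-sensitive [KIT14, AK16], so non-context-sensitivity cannot decide order 3. Nor can it separate the OI hierarchy from its call-by-value counterpart, the *IO hierarchy* [ES77, Dam82], which is also context-sensitive [IM08]. Engelfriet and Maneth [EM02] give an OI language outside the IO hierarchy. To our knowledge, the converse was open.

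### New results

Read a word over {ℓ, r, u, 0, 1} as a walk from the root of the infinite binary tree. The letters ℓ and r move to a child, u moves to the parent, and a digit does not move. Let **Walk** be the set of walks that never move up from the root, end at the root, and never show both digits at the same node. Membership is clearly decidable in polynomial time.

**Theorem A.** Walk ∈ 𝒰₃, and Walk ∉ 𝒮_n for every n. Hence 𝒮_n = 𝒰_n if and only if n ≤ 2.

**Theorem B.** For every n, some multiple context-free language is not in 𝒮_n.

**Theorem C.** Some language in the IO hierarchy lies in no 𝒮_n. Hence the IO and OI hierarchies are incomparable.

**Corollary.** Some order-2 language of finite trees is generated by no safe grammar of any order.

Indeed, Walk is the frontier language of an order-2 tree grammar [AK16], while frontier languages of safe tree grammars are safe [Dam82].

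Section 8 proves the independent Theorem D on the higher-order Kruskal conjecture.

### Method

Blanqui, Jouannaud and Rubio [BJR15] organise the Tait–Girard computability method so that the arrow case is proved once, for an arbitrary interpretation of base types. Each application then chooses a suitable base interpretation. We phrase our transfer lemma in a similar style, in relational form. Lemmas 3 and 4 are the arrow case. The decisive base interpretation, in Proposition 6, says that a word function uses its large arguments linearly or else produces a repetition.

The three lower-bound steps build on the copying theorem of Engelfriet and Skyum [ES76], the distinct separators of [EM02], and Greibach's substitution argument [Gre78]. Derived algebras are from [ES77, Dam82] and origins are from [Boj14]. Simulating call-by-value grammars by continuations appears in [KS15].

## 2. Higher-order stacks

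A 0-stack is a stack symbol, and counts as nonempty. A k-stack is a possibly empty list of nonempty (k−1)-stacks. Write t:s for s with t added on top, and let ":" associate to the left. A nonempty n-stack is uniquely of the form

s = γ:s₁:…:s_n,

where s_k is a k-stack. The operations are:

- rew_δ replaces γ by δ.
- push_k replaces s_k by γ:s₁:…:s_k.
- pop_k gives s_k:s_{k+1}:…:s_n. It is defined only if s_k is nonempty.

An n-PDA has a finite nondeterministic control that sees γ. In each step it reads at most one letter and applies one operation. It starts on a one-symbol stack and accepts by final state.

We take 𝒮_n to be the class of n-PDA languages; 𝒮₀ is the class of regular languages. By the product construction, 𝒮_n is closed under rational transductions. These include homomorphisms, inverse homomorphisms and intersection with regular sets. It is also closed under union.

An *n-stack grammar* has a finite set N of nonterminals and rules of three forms:

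(A,γ) → a,  (A,γ) → BC,  (A,γ) → B·op.

Here a is a letter or ε. If s has top symbol γ, these rules rewrite (A,s) to a, to (B,s)(C,s), and to (B,op(s)) when op(s) is defined. Let L(A,s) be the set of words derivable from (A,s). The grammar starts from a fixed nonterminal on a one-symbol stack.

The next two lemmas are standard; for the second, compare [EV87].

**Lemma 1.** The n-stack grammars generate exactly 𝒮_{n+1}. Consequently every 𝒮_n is closed under reversal.

*Proof.* Given an (n+1)-PDA, let [p,q] generate the words read from state p until the current top n-stack is removed, arriving in state q. Let [p,⊤] generate the words read until acceptance without that removal. A transition from p to p′ reading a gives the following rules, for its top symbol:

- for pop_{n+1}: [p,p′] → a;
- for push_{n+1}: [p,q] → a[p′,p″][p″,q] and [p,⊤] → a[p′,⊤];
- for any other operation: [p,q] → a([p′,q]·op).

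Here q may be ⊤. Add [p,⊤] → ε for final p, and split long right-hand sides.

Conversely, an (n+1)-PDA simulates leftmost derivations. For A → BC, it marks the top symbol with C, applies push_{n+1}, unmarks the copy and continues with B. After a terminal rule it applies pop_{n+1}, removes the mark and continues with the marked nonterminal. An initial end mark signals acceptance.

For reversal, swap B and C in every binary rule. ∎

**Lemma 2.** Let β map the stacks of each order k ≤ n to a finite set, with β(t:s) determined by β(t) and β(s). Allowing an n-PDA to test β(s₁),…,β(s_n) does not increase its power.

*Proof.* Keep this tuple in the control. Rewriting leaves it unchanged, and push_k changes only entry k, in a computable way.

Just before each push, also write the tuple into the top symbol. Suppose t:s′ occurs in the stack, where s′ = γ′:s′₁:…:s′_k is nonempty. Then s′ is a copy of the top k-stack just before some push_k. So γ′ carries β(s′₁),…,β(s′_k). After pop_k, read these k entries from the new top symbol and keep the others. ∎

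**In Sections 3–6, fix n and write ℒ = 𝒮_n.**

## 3. Computability for derived algebras

An *algebra* is a set with finitely many finitary operations, including a distinguished constant e. The algebra Σ\* has concatenation, the letters, and e = ε.

For a finite nonempty set Y, the *derived algebra* 𝐀[Y] consists of all functions 𝐀^Y → 𝐀. Its operations are:

- the operations of 𝐀, taken pointwise;
- the projections π_y, as constants;
- the composition f∘(g_y)_{y∈Y}.

An *instruction* over 𝐀 simultaneously assigns to each of finitely many registers a term in those registers. A *program* x is a finite sequence of instructions. All registers start at e, and val(x) is the final content of the first register.

Define families of subsets of 𝐀 as follows.

- ℱ₀(𝐀) consists of the sets val(K), where K ∈ ℒ is a language over a finite set of instructions.
- ℱ_{j+1}(𝐀) consists of the sets {f(e,…,e) : f ∈ Z}, where Z ∈ ℱ_j(𝐀[Y]) for some Y.

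A *representation* of 𝐁 in 𝐀 consists of a finite state set Q, a finite nonempty index set D, and a relation b ∼ (q,a) between 𝐁 and Q×𝐀^D. We require the following. For every m-ary operation ω of 𝐁, m ≥ 0, and all states q₁,…,q_m, there are a state q and a D-tuple t of terms over 𝐀 such that

b_i ∼ (q_i,a_i) for all i ⟹ ω(b₁,…,b_m) ∼ (q, t(a₁,…,a_m)).

By induction, the same then holds for every term over 𝐁 in place of ω.

**Lemma 3 (arrow case).** A representation of 𝐁 in 𝐀 induces one of 𝐁[Y] in 𝐀[Y×D]. Its states are the maps φ : Q^Y → Q, and its index set is Q^Y×D. We put f ∼ (φ,g) when, for all κ ∈ Q^Y and all tuples b and a,

b_y ∼ (κ_y,a_y) for all y ⟹ f(b) ∼ (φ(κ), (g_{κ,i}(a))_{i∈D}).

*Proof.* For a pointwise operation ω and each κ, use the state and terms that represent ω at φ₁(κ),…,φ_m(κ), applying those terms pointwise.

For π_y, take φ(κ) = κ_y and g_{κ,i} = π_{(y,i)}.

For composition, suppose f ∼ (φ,g) and f_y ∼ (φ_y,g^y) for all y. Put κ′ = (φ_y(κ))_y. Then f∘(f_y)_y is represented by the state κ ↦ φ(κ′) and the functions g_{κ′,i}∘(g^y_{κ,i′})_{(y,i′)}. ∎

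**Lemma 4 (transfer).** Take a representation of 𝐁 in 𝐀, a set Q₀ ⊆ Q, a term t over 𝐀 with variables indexed by D, and Z ∈ ℱ_j(𝐁). There is a set R of triples (b,q,a), each with b ∼ (q,a), such that the first projection of R is Z and

{ t(a) : (b,q,a) ∈ R, q ∈ Q₀ } ∈ ℱ_j(𝐀).

*Proof.* We use induction on j, for all representations at once.

Let j = 0 and Z = val(K). A finite transducer translates programs over 𝐁 into programs over 𝐀. It replaces each register by D registers and keeps that register's state in its control. It first emits an instruction installing a representation of e in every register. It then translates each instruction using the representing terms. At the end, if the first register has a state in Q₀, it emits an instruction computing t; otherwise it rejects. Let R consist of the values of the programs in K together with their computed representations. Closure of ℒ under rational transductions gives the claim.

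Now let Z = {f(e,…,e) : f ∈ Z′} with Z′ ∈ ℱ_j(𝐁[Y]). Choose a representation e ∼ (q_e,c), where c is a tuple of closed terms. Let κ be constantly q_e. Apply the induction hypothesis to the representation of Lemma 3, the states φ with φ(κ) ∈ Q₀, and the term

t′(g) = t( (g_{κ,i}∘(c,…,c))_{i∈D} ).

For each resulting triple (f,φ,g), put a = (g_{κ,i}(c,…,c))_i. Then f(e,…,e) ∼ (φ(κ),a), and t′(g) is the constant function with value t(a). The triples (f(e,…,e),φ(κ),a) form the required R. ∎

## 4. Copying removes one order of nondeterminism

For L ⊆ Σ\* and a fresh letter #, let copy(L) = {w#w#w : w ∈ L}.

**Proposition 5.** If copy(L) ∈ 𝒮_{n+1}, then L ∈ ℱ_n(Σ\*).

*Proof.* Fix an n-stack grammar for copy(L), and put Δ = Σ∪{#}.

**Stacks as functionals.** Let 𝐏₀ be the algebra of languages over Δ, with ∅, e = {ε}, singleton letters, union and concatenation. Put

𝐏_{i+1} = 𝐏_i[N],  M_k = (𝐏_{n−k})^N.

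Thus M_n consists of N-tuples of languages, and M_{k−1} is the set of all maps M_k → M_k. In each M_k, write ⊥ for the tuple of constants ∅.

For 1 ≤ k ≤ n, define an element p_k and a binary operation ∘_k of M₀ by

p_k x₁…x_k = x_k,

(f ∘_k g) x₁…x_k = f x₁…x_{k−1} (g x₁…x_k).

Their components are operations of 𝐏_n: they are the projections and composition of 𝐏_{n−k+1}, extended pointwise.

Define f_γ^h ∈ M₀ by induction on h. Put f_γ^0 = ⊥. Let f_γ^{h+1}(A) be the union of the following contributions, over all rules for (A,γ).

| Right-hand side | Contribution |
|---|---|
| a | {a} |
| BC | f_γ^h(B) · f_γ^h(C) |
| B·rew_δ | f_δ^h(B) |
| B·push_k | (f_γ^h ∘_k f_γ^h)(B) |
| B·pop_k | p_k(B) |

Every component of f_γ^h is the value of a closed term.

Suppose each symbol occurrence in a stack carries a number. Interpret γ with number h as f_γ^h, interpret empty stacks as ⊥, and put ⟦t:s⟧ = ⟦t⟧⟦s⟧. A k-stack then denotes an element of M_k. Write ⟦s⟧_h when all the numbers equal h.

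**Claim 1.** ⟦s⟧_h(A) ⊆ L(A,s) for every nonempty n-stack s.

Define a computability relation x ◁ t between M_k and k-stacks, by downward induction on k.

- If t is empty, x ◁ t means x = ⊥.
- If t is nonempty and k = n, it means x(A) ⊆ L(A,t) for all A.
- If t is nonempty and k < n, it means xy ◁ t:s whenever y ◁ s.

Then ⊥ ◁ t always holds. We show f_γ^h ◁ γ by induction on h. Take x_k ◁ s_k for all k, and put s = γ:s₁:…:s_n. We must show that each contribution to f_γ^{h+1}(A), applied to x₁,…,x_n, lies in L(A,s).

The first three rows are immediate from the induction hypothesis. For push_k, the hypothesis gives f_γ^h x₁…x_k ◁ γ:s₁:…:s_k. Using it again gives (f_γ^h ∘_k f_γ^h) x₁…x_n ◁ push_k(s). For pop_k, the value x_k x_{k+1}…x_n is ⊥ if s_k is empty, and is related to pop_k(s) otherwise.

Induction on stacks now gives ⟦s⟧_h ◁ s, which proves the claim.

**Claim 2.** Suppose w has a derivation from (A,s) with at most h rule applications on each branch, and all numbers in s are at least h. Then w ∈ ⟦s⟧(A).

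Let s⁻ be s with its top number decreased by one. By the table, ⟦s⟧(A) is the union, over the applicable rules, of {a}, ⟦s⁻⟧(B)⟦s⁻⟧(C) and ⟦op(s⁻)⟧(B). All numbers in these stacks are at least h−1. The claim follows by induction on h.

**A uniform bound.** Evaluate the same closed terms starting from the two-element algebra instead of 𝐏₀. Read ∅ as 0, singletons as 1, union as ∨ and concatenation as ∧. This gives an interpretation β_h of stacks in finite sets.

Relate ∅ to 0 and nonempty languages to 1, and extend this relation by the arrow clause. The proof of Lemma 3, with one state and |D| = 1, shows that every operation preserves the relation. Hence

⟦s⟧_h(A) ≠ ∅ ⟺ β_h(s)(A) = 1.

The map β_h is determined by its values on stack symbols, for which there are finitely many possibilities. So a single map β equals β_h for infinitely many h. Fix one such h, and from now on write ⟦s⟧ for ⟦s⟧_h. Claims 1 and 2 give

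L(A,s) ≠ ∅ ⟺ β(s)(A) = 1 ⟺ ⟦s⟧(A) ≠ ∅.  (1)

**Printing programs.** Call (B,C,s) *useful* if (B,s) and (C,s) are the two children of a node in a complete derivation from the start. Put

Z = { ⟦s⟧(B)·⟦s⟧(C) : (B,C,s) useful }.

By (1), every member of Z is a nonempty language. We show that Z ∈ ℱ_n(𝐏₀).

Use an output register and blocks R₀,…,R_n of |N| registers over 𝐏_n. Consider these instructions:

- sym_γ is R₀ := f_γ^h.
- nil_k is R_k := ⊥.
- cons_k is R_k := R_{k−1} ∘_k R_k.
- out_{B,C} assigns R_n(B)·R_n(C) to the output register.

Let prog(γ) = sym_γ, and let the program of the empty k-stack be nil_k. For a k-stack t:s, let

prog(t:s) = prog(s) prog(t) cons_k.

By induction, the program of a k-stack t changes only R₀,…,R_k and leaves λx₁…x_k.⟦t⟧ in R_k. So prog(s) out_{B,C} computes the constant functional with value ⟦s⟧(B)⟦s⟧(C). It suffices to show that these programs, for useful triples, form a language in ℒ.

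An n-PDA can follow a branch of a derivation, keeping the nonterminal in its control and s as its stack. At a binary rule it checks, using (1) and Lemma 2, that both children derive some word. It then follows one child or stops. It can stop exactly at the useful triples.

After stopping, it prints the reversed program, where "prints" means that it reads those letters as input. It first prints out_{B,C} cons_n…cons₁. It then repeats the following on its current stack γ:s₁:…:s_n.

1. Print sym_γ.
2. If all s_k are empty, print nil₁…nil_n and accept.
3. Otherwise let k be least with s_k nonempty. Print nil₁…nil_{k−1} cons_k…cons₁ and apply pop_k.

Lemma 2 supplies the emptiness tests. The loop invariant is that the text still to be printed is sym_γ followed by the reversals of prog(s₁),…,prog(s_n). Since ℒ is closed under reversal, Z ∈ ℱ_n(𝐏₀).

**Extracting L.** Represent 𝐏₀ in Δ\* by putting ∅ ∼ (0,w) for all w, and X ∼ (1,w) for w ∈ X. Union selects its first nonempty argument, and concatenation concatenates the chosen words. Lemma 4 gives Z₁ ∈ ℱ_n(Δ\*) that meets every member of Z and is contained in their union.

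Next represent Δ\* in Σ\*. The state counts occurrences of #, up to 3. When there are at most two, three registers hold the pieces into which they split the word. Lemma 4 gives

Z₂ = { w ∈ Σ\* : x#w#z ∈ Z₁ for some x,z ∈ Σ\* } ∈ ℱ_n(Σ\*).

By Claim 1 and usefulness, every word of Z₁ is a factor of a word of copy(L). Hence Z₂ ⊆ L.

Conversely, let w ∈ L. In a derivation of w#w#w, take the lowest node whose yield contains both occurrences of #. It has two children (B,s) and (C,s), yielding x#w₁ and w₂#z with w = w₁w₂.

Replace the first yield by any word of L(B,s). The result is a word of copy(L) that ends in #w, so it is still w#w#w. Hence L(B,s) = {x#w₁}. Symmetrically, L(C,s) = {w₂#z}. By Claim 1 and (1), the singleton {x#w#z} belongs to Z, and so w ∈ Z₂. ∎

## 5. Padding removes higher types

For L ⊆ Σ\* and a fresh letter ⋄, put Σ′ = Σ∪{⋄} and

pad(L) = { a₁⋄^{i₁}…a_m⋄^{i_m} : a₁…a_m ∈ L, i₁,…,i_m ≥ 0 }.

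Let er : Σ′\* → Σ\* erase ⋄. A word w is *big* if |er(w)| ≥ 2, and *small* otherwise. Its *kind* is "big" in the first case and er(w) in the second. The kinds of two words determine the kind of their concatenation.

A word is *repetitive* if it contains two disjoint occurrences of the same big word. A word with a repetitive factor is repetitive.

Every a₁…a_m has the non-repetitive padding a₁⋄a₂⋄²…a_m⋄^m. Indeed, each big factor contains some a_i⋄^i a_{i+1}, which occurs only once.

**Proposition 6.** If pad(L) ∈ ℱ_{j+1}(Σ′\*), then L ∈ ℱ_j(Σ\*).

*Proof.* Write pad(L) = {f(ε,…,ε) : f ∈ Z} with Z ∈ ℱ_j(Σ′\*[Y]). We represent Σ′\*[Y] in Σ\*.

A *mode* μ assigns a kind to each y ∈ Y. A tuple w = (w_y)_y has mode μ if each w_y has kind μ(y). A *description* of f in mode μ is one of the following.

- The symbol **fail**. It is valid if f(w) is repetitive for every w of mode μ.
- A *form* u₀y₁u₁…y_m u_m, where u_i ∈ Σ\* and the y_i are distinct variables that are big in μ. It is valid if, for every w of mode μ, we have f(w) = v₀w_{y₁}v₁…w_{y_m}v_m for some words v_i with er(v_i) = u_i.

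A representation of f consists of a valid description in every mode. For each mode, the state records either fail, or the sequence y₁,…,y_m and the kinds of the u_i. The registers hold the u_i. As m ≤ |Y|, finitely many states and registers suffice.

The state determines the kind of f(w) in each mode. That kind is big if the description is fail or m ≥ 1, and is the kind of u₀ otherwise.

We check the operations in a mode μ.

*Constants and projections.* A letter or ε has its erasure as a form. The projection π_y has form y if μ(y) is big, and form μ(y) otherwise.

*Concatenation.* If either description is fail, or the two forms share a variable, then fail is valid. Otherwise concatenate the forms.

*Composition f∘(g_y)_y.* Let ν(y) be the kind of g_y(w) for w of mode μ. If f has description fail in mode ν, use fail. Otherwise let u₀y₁…y_m u_m be its form in mode ν. If some g_{y_i} has description fail in mode μ, the result has a repetitive factor. If the forms of two of the g_{y_i} share a variable, the result contains two disjoint copies of a big word. In both cases use fail. In the remaining case, substitute the forms of the g_{y_i} for the y_i.

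In each case the new state depends only on the old states. The new registers are concatenations of old registers and letters, as determined by those states. So this is a representation.

Apply Lemma 4. Let Q₀ be the states that do not fail in the mode where every kind is ε, and let t select u₀ in that mode. Every resulting word is er(f(ε,…,ε)) for some f ∈ Z, so it belongs to L. Every word of L is obtained, because its non-repetitive padding cannot be described by fail. ∎

For j = 0 we need a finer conclusion. Let x be a program over a free monoid, so that right-hand sides are words in letters and registers.

- A *site* is an occurrence of a letter in an instruction of x. Its *time* is the position of that instruction.
- Each letter of val(x) descends from one site. Its *origin* is the time of that site.
- The program is *single-use* if no site has two descendants in val(x).
- Two adjacent letters of val(x) *cross* t if exactly one of them has origin at most t.
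- The *width* of x is the maximum, over t, of the number of adjacent pairs crossing t.

Let 𝒢_k consist of the languages val(K), where K ∈ ℒ contains only single-use programs of width at most k.

**Regularity principle.** Fix a finite instruction set. For a regular language R, the set {x : val(x) ∈ R} is regular: track each register's image in a finite monoid recognising R. The same holds when sites carry finitely many colours, inherited by their descendants. Boolean operations preserve regularity. So does quantification over colourings, because forgetting colours is a homomorphism.

For example, x is not single-use exactly when colouring some single site gives two coloured output letters. It has width greater than k exactly when colouring all sites of some prefix gives more than k colour changes in the output. Both properties are therefore regular. The principle also shows that 𝒢_k is closed under intersection with regular languages.

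**Proposition 7.** If pad(L) ∈ ℱ₀(Σ′\*), then L ∈ 𝒢_k for some k.

*Proof.* Let pad(L) = val(K), using d registers. A finite transducer tracks the kinds of the registers and transforms x ∈ K into x′ as follows.

- In each right-hand side, it erases ⋄ and replaces each small register by its kind.
- If the assigned value is small, it replaces the whole right-hand side by ε.
- If the final output is small, it appends an instruction writing its kind to the output register.

At each step, a register of x′ holds the erasure of its content in x if that content is big, and holds ε otherwise. So val(x′) = er(val(x)) ∈ L.

Suppose val(x) is non-repetitive. If it is small, x′ is single-use of width 0. Otherwise, express the final output of x as a word P_t in letters and the registers after step t. Define P′_t likewise for x′.

A register that is big after step t occurs at most once in P_t. The transformation only removes register occurrences, and it removes all small ones. So every register occurs at most once in P′_t.

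It follows that each site at time t has at most one descendant. Also, the output letters of origin at most t form at most d intervals. Thus x′ is single-use of width at most 2d.

Intersect {x′ : x ∈ K} with this regular condition. Each word of L has a non-repetitive padding, so the remaining programs produce exactly L. ∎

## 6. Nesting removes width

For U ⊆ Σ\* and fresh brackets, put V₀ = {ε} and

V_{j+1} = {ε} ∪ { [v₀a₁v₁…a_m v_m] : a₁…a_m ∈ U, v₀,…,v_m ∈ V_j }.

Let nest(U) be the union of the V_j. Then V_j consists of the words of nest(U) of bracket depth at most j. In the displayed word, call the a_i *top letters* and the v_i *blocks*. At bounded depth, a finite automaton can identify them.

**Proposition 8.** If nest(U) ∈ 𝒢_k for some k, then U ∈ ℒ.

*Proof.* Suppose U ∉ ℒ. Since 𝒢_k is closed under regular intersection, it suffices to show V_{k+1} ∉ 𝒢_k for all k. We use induction on k.

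In a single-use program of width 0, all output letters come from distinct sites of one instruction. So languages in 𝒢₀ are finite. But U is infinite, and hence so is V₁.

Now let k ≥ 1. Assume V_k ∉ 𝒢_{k−1}, and suppose K witnesses V_{k+1} ∈ 𝒢_k.

**A block that needs the full width.** Form K′ as follows. Take x ∈ K, and colour some sites so that the coloured output letters form exactly one block. Delete the uncoloured sites. Keep the resulting program only if its width is at most k−1.

By the regularity principle, K′ ∈ ℒ. Thus val(K′) is a subset of V_k that belongs to 𝒢_{k−1}. Choose v ∈ V_k \ val(K′).

Programs in K are single-use, so any block can be isolated in this way, without changing its origins. Therefore, whenever v occurs as a block of val(x) with x ∈ K, some t is crossed by k adjacent pairs inside that block. No other adjacent pair of val(x) crosses t.

**Origins are monotone.** Let a₁…a_m ∈ U, and choose x ∈ K with output [v a₁ v … a_m v]. Choose t₀,…,t_m for its blocks as above.

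Block i contains both an origin ≤ t_i and an origin > t_i. All letters to its left lie on one side of t_i, and so do all letters to its right. In particular the t_i are distinct. For i < j it follows that:

- If t_i < t_j, all origins to the right of block i are > t_i, and all origins to the left of block j are ≤ t_j.
- If t_i > t_j, all origins to the right of block i are ≤ t_i, and all origins to the left of block j are > t_j.

Suppose t_{i−1} < t_i > t_{i+1}. Then block i+1 has all its origins above t_{i−1}, so t_{i−1} < t_{i+1}. Also block i−1 has all its origins above t_{i+1}, so t_{i+1} < t_{i−1}. This is impossible. The case t_{i−1} > t_i < t_{i+1} is symmetric.

So t₀,…,t_m is strictly monotone. The origin of a_i lies in (t_{i−1},t_i] in the increasing case, and in (t_i,t_{i−1}] in the decreasing case. Hence the top letters have strictly monotone origins.

**Recovering U.** Let K↑ and K↓ be the programs in K with nonempty output whose top letters have strictly increasing, respectively strictly decreasing, origins. These conditions are regular, since a violation is witnessed by colouring two sites.

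Colour exactly the sites that have a top letter as descendant, and output their letters in program order. This is a rational transduction, since an error in the colouring is witnessed by marking one site.

It maps K↑ to a subset of U, and K↓ to the reversal of a subset of U. We have just shown that these two subsets cover U. Closure under reversal and union gives U ∈ ℒ, a contradiction. ∎

## 7. Proofs of Theorems A, B and C

A *multiple context-free grammar* [SMFK91] has nonterminals that derive tuples of words, by rules

A(α₁,…,α_d) ← B₁(x_{1,1},…), …, B_m(x_{m,1},…).

The α_i are words in letters and variables, and each variable occurs at most once in α₁…α_d. The start symbol S has one component. We call the generated languages MCFLs.

MCFLs are closed under our three operations.

- **copy.** Give each nonterminal three copies of each component, and apply each rule to all three. Join the three copies of the start component with #.
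- **pad.** Replace each letter occurrence a in a rule by az. Here z belongs to a new premise generating ⋄\*.
- **nest.** Make the same replacement, using a new premise S′(z). Take S′ as start symbol, with rules S′(ε) and S′([zx]) ← S′(z), S(x).

### Proof of Theorem B

Using fresh letters at every step, define MCFLs

U₀ = {a^i b^i : i ≥ 0},  U_{n+1} = copy(pad^{n+1}(nest(U_n))).

Suppose U_{n+1} ∈ 𝒮_{n+1}, and take ℒ = 𝒮_n.

1. Proposition 5 puts pad^{n+1}(nest(U_n)) in ℱ_n.
2. Applying Proposition 6 n times puts pad(nest(U_n)) in ℱ₀.
3. Proposition 7 puts nest(U_n) in some 𝒢_k.
4. Proposition 8 gives U_n ∈ 𝒮_n.

Since U₀ is not regular, induction gives U_n ∉ 𝒮_n for all n. ∎

Each 𝒮_n is closed under rational transductions, so we obtain:

(2) *If every MCFL is the image of L under a rational transduction, then L lies in no 𝒮_n.*

### Proof of Theorem A

Let f and g have type o→o, let k have type (o→o)→o, and let i range over {0,1}. Consider this order-3 grammar.

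```
S            → Gen Run
Run f        → f e
Gen k        → k Leaf  |  Gen (G1 k)
G1 k f       → Gen (G2 k f)
G2 k f g     → k (Node_0 f g)  |  k (Node_1 f g)
Leaf x       → x
Node_i f g x → x  |  i (Node_i f g x)
                  |  ℓ (f (u (Node_i f g x)))
                  |  r (g (u (Node_i f g x)))
```

Its only unsafe subterm is `G2 k f`.

By induction, every terminating derivation from Gen k passes through k t for a finite tree t built from Leaf, Node₀ and Node₁. Every such t can be reached. The term t e generates exactly the closed walks from the root of t that show digits only at inner nodes and agree with the labels there. Every word of Walk agrees with some such tree. So the grammar generates Walk.

For the lower bound we verify (2). A finite transducer reading a word of Walk can act as a finite-state walker on a bit-labelled binary tree. It rejects unless the next input letter is the move it wants to make, or a digit when it wants to inspect the current node. The inputs from Walk that it accepts are exactly the transcripts of its successful runs, over all labellings.

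Fix a multiple context-free grammar and a sufficiently large code length c. Encode a derivation node at address v as follows. Its rule and its child index (0 for the root) are written at vℓ,…,vℓ^c. Its j-th child has address v r^j ℓ. Distinct nodes use disjoint label positions.

The walker first checks by depth-first traversal that the labelling encodes a finite derivation from S. The stored child indices let it return to a parent and continue with finite memory.

It then evaluates the start component. To evaluate a component of a node, it scans the corresponding word α of the node's rule and outputs each letter. At a variable x_{j,l}, it descends to child j and evaluates component l. On finishing that component, it reads the child index j and returns. It resumes after the unique occurrence of x_{j,l} in the parent's rule. It stops at the root.

The possible outputs are exactly the words of the grammar. By (2), Walk lies in no 𝒮_n. The last assertion of Theorem A follows using [AMO05]. ∎

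### Proof of Theorem C

Work over strings with concatenation, and define

Tip(y) = y§,

D_i(f)(y) = f(y i ℓ) f(y i r)  for i ∈ {0,1},

Bin(f,g)(y) = f(yℓ) g(yr).

Add the rules

S → F(ε),  F → Tip | D₀(F) | D₁(F) | Bin(F,F).

This is a safe grammar, one level above macro grammars. Under IO evaluation, F is resolved to a single function before it is copied. So its language **Paths** belongs to the IO hierarchy, and consists of the words t(ε) for finite terms t over Tip, D₀, D₁ and Bin.

The word t(ε) lists, from left to right, all root-to-leaf paths of the tree obtained from t by duplicating the child of every D-node. Each path ends with § and records the constructors and directions along it.

We verify (2). Fix a multiple context-free grammar. Choose c so that rules have distinct c-bit codes and every component word has length at most 2^c. Encode a derivation whose root rule has code i₁…i_c, and whose subderivations have encodings t₁,…,t_m, by

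D_{i₁}(…D_{i_c}( Bin(t₁, … Bin(t_m, Tip)…) )…).

At this node, a path spells the rule and makes c binary choices. These choices specify a position p ∈ {1,…,2^c}, in lexicographic order. The path then enters one of the t_j or ends.

A finite transducer checks that every listed path has this format, starts with a rule for S, and has matching nonterminals. All paths pass exactly when t encodes a derivation.

While reading a path, the transducer also tracks a component, initially the start component. At each derivation node it examines position p of that component's word in the rule.

- If this is a letter and the path ends here, it outputs the letter.
- If this is x_{j,l} and the path enters t_j, it continues with component l.
- Otherwise it outputs nothing for this path.

By induction on derivations, the paths through a subderivation entered with component l output, in order, exactly that component. So the image of Paths is the language of the grammar. By (2), Paths lies in no 𝒮_n. Incomparability follows using [EM02]. ∎

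## 8. The higher-order Kruskal conjecture is false

This section is independent of the lower bound above. Like the grammar for Walk, it uses continuations to commit to choices.

Homeomorphic embedding ⪯ is the least relation on ranked trees with two properties: a(t₁,…,t_k) ⪯ a(t′₁,…,t′_k) if t_i ⪯ t′_i for all i, and t ⪯ a(t′₁,…,t′_k) if t ⪯ t′_i for some i.

Call a family of quasi-orders ⪯_κ on closed simply typed terms modulo βη *admissible* if ⪯_o is homeomorphic embedding of normal forms and application is monotone in both arguments. Asada and Kobayashi [AK17] made two conjectures.

- **Kruskal.** Some admissible family consists of well-quasi-orders.
- **Periodicity.** For some admissible family, all t : κ→κ and s : κ have i,j > 0 with t^i s ⪯ t^{i+j} s ⪯ t^{i+2j} s ⪯ ⋯.

They proved the first up to order 2 [AK17], and a variant at order 3 [AK18].

Use the tree constructors 0 (nullary), s and d (unary), + and p (binary), and c (of arity 4). Put B = (o→o)→o and A = B→o→o. Let C_m = λf x. f^m x be the Church numeral of the order-5 type (A→A)→A→A.

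**Theorem D.** In every admissible family, C_n ⋠ C_m whenever 1 ≤ n < m. Both conjectures are therefore false.

*Proof.* Fix n. The *atoms* v_i = p(s^i 0, s^{n−i} 0), for 0 ≤ i ≤ n, are distinct trees of equal size. They are therefore pairwise incomparable. Define

bag(z₁,…,z_q) = λk. k z₁ + ⋯ + k z_q + 0,

E = λx b u. Σ_{r=1}^{n} b(λu′. b(λz₁. … b(λz_{n−r}. c(v_r, u, u′, x bag(z₁,…,z_{n−r}) u′))…)).

Then E : A→A. Let T_m be the normal form of

C_m E (λb u. d(u)) bag(v₁,…,v_n) v₀.

If C_n ⪯ C_m, admissibility gives T_n ⪯ T_m. We show that this forces m = n.

A *trace* follows a branch from the root to a d-node. It records the three atoms at each c-node, and then the final atom under d. Induction on the embedding shows that each trace of T_n is a subsequence of a trace of T_m with the same final atom.

Each unfolding of E chooses r, a new current atom u′ from the bag, and n−r further atoms from the bag to form the next bag. So every trace of T_m has the form

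(v_{r₁},u₀,u₁), …, (v_{r_m},u_{m−1},u_m), u_m.

Here u₀ = v₀, and there are sets {v₁,…,v_n} = Z₀ ⊇ Z₁ ⊇ ⋯ ⊇ Z_m with u_i ∈ Z_{i−1} and |Z_i| ≤ n−r_i.

The tree T_n has the trace with r_j = j and u_j = v_j, obtained by retaining v_{j+1},…,v_n at step j. Suppose it embeds in the displayed trace at positions i₁ < ⋯ < i_n, and put i₀ = 0.

The set Z_{i_j} contains v_{j+1},…,v_n and has at most n−j elements. So it does not contain v_j. Hence u_i ≠ v_j for all i > i_j.

Since u_{i_{j+1}−1} = v_j, we get i_{j+1} = i_j+1 for every j < n. Since u_m = v_n, we get m = i_n = n.

Thus C₁, C₂, … is a bad sequence, which refutes the Kruskal conjecture. Taking t to be the successor and s = C₀ refutes periodicity. ∎

Theorem D refutes the hypothesis of the conditional pumping lemma in [AK17]. We make no claim about that lemma's conclusion.

## References

- [AMO05] K. Aehlig, J. G. de Miranda, C.-H. L. Ong. Safety is not a restriction at level 2 for string languages. FoSSaCS 2005.
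- [AK16] K. Asada, N. Kobayashi. On word and frontier languages of unsafe higher-order grammars. ICALP 2016. arXiv:1604.01595.
- [AK17] K. Asada, N. Kobayashi. Pumping lemma for higher-order languages. ICALP 2017. arXiv:1705.10699.
- [AK18] K. Asada, N. Kobayashi. Lambda-definable order-3 tree functions are well-quasi-ordered. FSTTCS 2018.
- [BJR15] F. Blanqui, J.-P. Jouannaud, A. Rubio. The computability path ordering. LMCS 11(4:3), 2015.
- [Boj14] M. Bojańczyk. Transducers with origin information. ICALP 2014.
- [Dam82] W. Damm. The IO- and OI-hierarchies. TCS 20, 1982.
- [DG86] W. Damm, A. Goerdt. An automata-theoretical characterization of the OI-hierarchy. Information and Control 71, 1986.
- [EM02] J. Engelfriet, S. Maneth. Output string languages of compositions of deterministic macro tree transducers. JCSS 64, 2002.
- [ES76] J. Engelfriet, S. Skyum. Copying theorems. IPL 4, 1976.
- [ES77] J. Engelfriet, E. M. Schmidt. IO and OI, I and II. JCSS 15, 1977, and 16, 1978.
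- [EV87] J. Engelfriet, H. Vogler. Look-ahead on pushdowns. Information and Computation 73, 1987.
- [Gre78] S. A. Greibach. One way finite visit automata. TCS 6, 1978.
- [HMOS08] M. Hague, A. Murawski, C.-H. L. Ong, O. Serre. Collapsible pushdown automata and recursion schemes. LICS 2008.
- [IM08] K. Inaba, S. Maneth. The complexity of tree transducer output languages. FSTTCS 2008.
- [KIT14] N. Kobayashi, K. Inaba, T. Tsukada. Unsafe order-2 tree languages are context-sensitive. FoSSaCS 2014.
- [KS15] G. Kobele, S. Salvati. The IO and OI hierarchies revisited. Information and Computation 243, 2015.
- [Par20] P. Parys. On the expressive power of higher-order pushdown systems. LMCS 16(3), 2020. arXiv:2008.00650.
- [SMFK91] H. Seki, T. Matsumura, M. Fujii, T. Kasami. On multiple context-free grammars. TCS 88, 1991.
- [X26] Unsafe higher-order recursion schemes can generate non-context-sensitive word languages. arXiv:2612.15314, 2026.
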